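# Blowup of velocity and magnetic field in a one-dimensional MHD model for all $0<a\le 1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We study the model of Dai, Vyas and Zhang [DVZ] for odd functions on $\mathbb R$:

$$
\begin{aligned}
\omega_t+a(u\omega_x-BJ_x)&=\omega H\omega-JHJ, & u&=P\omega,\\
J_t+a(uJ_x-B\omega_x)&=\omega HJ-JH\omega, & B&=PJ.
\end{aligned}\tag{1}
$$

Here $Hh(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{h(z)}{x-z}dz$ and $Ph(x)=\int_0^xHh$.

**Previous results.** The model is locally well posed in $H^1$; see [DVZ] for the circle. Dai and Yang [DY] constructed smooth finite-energy solutions for which $\|u\|_\infty$ and $\|B\|_\infty$ both blow up, provided $|a-\frac12|<\delta$ for an unspecified small $\delta$. They use an explicit focusing profile at $a=\frac12$ and an eigenvalue of the magnetic linearization. To my knowledge, this is the only known result in which $B$ becomes unbounded.

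For $J=0$, (1) is the generalized Constantin–Lax–Majda equation. Chen, Hou and Huang [CHH] found an expanding blowup at $a=1$. Huang, Qin, Wang and Wei [HQWW] constructed self-similar profiles with a simple zero at the origin for all $a\le1$, and Huang and Li [HL] proved their finite-codimensional stability. Elgindi and Jeong [EJ] constructed $C^\alpha$ profiles for small $|a|\alpha$. For $a>0$, profiles with zeros of higher order were observed numerically by Huang, Tong and Wang [HTW].

**New results.** We prove blowup of both fields on the whole range $0<a\le1$.

**Theorem 1.** *Let $0<a\le1$. There are $k\in(\frac{3-a}{4a},\frac1a)$, $0<s\le\theta<1$ and $c_0,c>0$ with the following property. For every small $\varepsilon>0$ there are odd data*

$$
\omega_0=\operatorname{sgn}(x)|x|^k\varphi(x),\quad \varphi\in C_c^\infty(\mathbb R),\qquad J_0\in C_c^\infty(\mathbb R\setminus\{0\}),\quad \|J_0\|_{C^n}\le C_n\varepsilon\ \text{ for all } n,
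$$

*whose solution satisfies $(\omega,J)\in C([0,1);H^1)$, $u(t),B(t)\in L^2\cap L^\infty$ for $t<1$, and*

$$
\lim_{t\to1}(1-t)^{1+as}\|u(t)\|_\infty=c_0 .
$$

*If $a<1$, then*

$$
\|B(t)\|_\infty\ge c\,\varepsilon\,(1-t)^{-(1-a)\theta}\qquad(0\le t<1).
$$

*If $a=1$, then $\limsup_{t\to1}\|B(t)\|_\infty=\infty$.*

**Theorem 2.** *In Theorem 1 one can take $k$ to be an odd integer, so that the data are in $C_c^\infty(\mathbb R)$ and the solution is smooth on $[0,1)$, in each of these cases:*

1. *every $a\in(0,a_0]$, for an absolute constant $a_0>0$;*
2. *every $a\in(\bar a,\frac45]$, where $\bar a=\frac{64}{176-9\pi^2}\approx0.7342$;*
3. *at least one $a\in(\frac3{4l+1},\frac1l)$ for each odd $l\ge3$.*

I do not obtain smooth data for every $a$. In general the data lie in the well-posedness class $H^1$ and are smooth except at the origin. For $\frac13\le a\le\frac35$ the interval for $k$ contains no odd integer, so the smooth examples of [DY] complement Theorem 2. The solutions below are expanding, as in [CHH].

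**The mechanism.** Where $\omega$ vanishes, $J$ is amplified along trajectories by $\Lambda=\exp(-\int u_x\,dt)$, while its width is multiplied by $\Lambda^{-a}$. Thus $B$ should grow like $\Lambda^{1-a}$. We construct new compactly supported profiles for which $\Lambda\sim(1-t)^{-\theta}$ outside the support, with $\theta$ small enough that $J$ remains a perturbation. No eigenvalue has to be located.

The integrated form of the profile equation comes from [HQWW]. The strategy of weighted damping, compactness and finite-dimensional shooting is known; see [HL]. Bounding $B$ from below by testing $J$ against an adjoint solution follows [DY].

## 2. Profiles

For odd $F$, let $f=-F$ on $(0,\infty)$. Put $\nu(y)=\min(y,1/y)$ and $G(x,z)=\frac2\pi\operatorname{artanh}\nu(x/z)$. For $x>0$,

$$
U(x):=PF(x)=Gf(x):=\int_0^\infty G(x,z)f(z)\,dz,\qquad
Q(x):=U'(x)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\Big(\frac1{z-x}+\frac1{z+x}\Big)f(z)\,dz .
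$$

We have $G\le C\nu(x/z)$ when $\nu(x/z)\le\frac12$. For $1\le p<\infty$,

$$
G(x,z)\ge\tfrac2\pi\nu(x/z)\ge\tfrac2\pi\nu(x)\nu(z),\qquad
\|G(\cdot,z)\|_{L^p(0,y)}\le Cp\,y^{1/p}\min(1,y/z).\tag{2}
$$

In particular, $\int_0^yU\le Cy$ when $f$ is a probability measure.

Let $0<a\le1$ and $0<s<1$, and put $W=U-sy$ and $\beta=1+as$. A **profile** is an odd $F\in H^1(\mathbb R)$ with support $[-L,L]$ such that

$$
aWF'=(Q-1)F,\qquad f,W>0\text{ on }(0,L),\qquad W(L)=0,\qquad Q_0:=Q(0)>1.\tag{3}
$$

Then $\omega=(1-t)^{-1}F(x(1-t)^{as})$, $J=0$ solves (1). Define

$$
k=\frac{Q_0-1}{a(Q_0-s)},\qquad \theta=-Q(L),\qquad \mu=-aW'(L)=a(s+\theta).
$$

We have $W<0$ on $(L,\infty)$, and

$$
s=\frac2{\pi L}\int_0^L f\operatorname{artanh}\frac zL\,dz\le\frac2\pi\int_0^L\frac{zf}{L^2-z^2}\,dz=\theta.\tag{4}
$$

Hence $\mu\le2\theta$. We call the profile **admissible** if $k>\frac12$ and $\theta+\frac\mu2<1$.

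### 2.1. Flux inequalities

The equation in (3) can be written $(aWf)'=((1+a)Q-\beta)f$. Set

$$
m(y)=\int_0^yf,\qquad n(y)=\int_y^\infty f,\qquad q(y)=\frac2\pi\int_y^\infty\frac{f(z)}z\,dz .
$$

**Lemma 3.** *Let $f\in L^2(0,R)$ be a probability density, and let $\Phi\ge0$ satisfy $\Phi'=((1+a)Q-\beta)f$ on $[0,R]$. Then*

$$
\Phi\ge\Big(\beta-\frac{1+a}4q\Big)n,\qquad \Phi\,(n+4m)\ge3mn,\qquad \Phi(z)\ge\frac{m(y)^2}{2\pi y}-\beta\quad(y\le z).\tag{5}
$$

*Proof.* Let $\mathcal I(h)=\iint\frac{h(x)h(z)}{x+z}dx\,dz$. Antisymmetry of $1/(z-x)$ and the signs of the cross terms give

$$
\int_0^yfQ\ge\frac1\pi\mathcal I(f1_{(0,y)})+mq\ge\frac{m^2}{2\pi y}+mq,\qquad
\int_y^RfQ\le\frac1\pi\mathcal I(f1_{(y,R)})\le\frac{nq}4 .
$$

The last step uses $\frac1{x+z}\le\frac14(\frac1x+\frac1z)$.

Integrating the equation from $R$ gives the first inequality in (5). Integrating from $0$ gives the third, since $\mathcal I(f1_{(0,y)})$ increases with $y$. It also gives $\Phi\ge((1+a)q-\beta)m$. Eliminating $q$ between this and the first inequality gives the second. ∎

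### 2.2. Existence

**Proposition 4.** *Let $\Gamma\subset(0,1]\times(0,1)$ be a closed segment. There is a connected family of triples $(a,s,F)$, projecting onto $\Gamma$, in which each $F$ is a profile with $\int f=1$ and $Q_0\ge4\beta/(1+a)$. The number $Q_0$ is continuous on this family. In particular, $k$ is continuous and*

$$
\frac12\le\frac{3-a}{4a}<k<\frac1a.\tag{6}
$$

*Proof.* **Step 1: regularization.** Let $R=C_1/\min_\Gamma s$, with $C_1>2$ a large absolute constant. Let $\mathcal M$ be the probability measures on $[0,R]$, with the weak topology. The map from a measure to its potential $U$ is continuous from $\mathcal M$ to every $L^p(0,R)$, $p<\infty$.

For $0<\delta<1$ put $W_\delta=\max(W,\delta)$ and

$$
\psi_\delta(w)=\max(w,\delta)^{1/a}e^{-(1+1/a)(1-w/\delta)_+},\qquad
E(y)=E(0)\exp\Big(-\frac{1-s}a\int_0^y\frac{dz}{W_\delta}\Big).
$$

Send the measure to $\psi_\delta(W)E\,dy$, with $E(0)$ chosen to give mass one. This defines a continuous map $\Gamma\times\mathcal M\to\mathcal M$.

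Browder's theorem [Br] states that the fixed points of a continuous one-parameter family of self-maps of a compact convex set in a locally convex space contain a compact connected set projecting onto the parameter interval. Take a Hausdorff limit of these sets along a sequence $\delta\to0$. It is connected and projects onto $\Gamma$. We show that its elements are profiles.

At a fixed point $f$, the flux $\Phi=aW_\delta f$ satisfies

$$
\Phi'=((1+a)W'-1+s)f=((1+a)Q-\beta)f,
$$

so (5) holds. By Cauchy–Schwarz,

$$
\Big(\int_{y_1}^{y_2}\sqrt\Phi\Big)^2\le a\int_{y_1}^{y_2}W_\delta\int_{y_1}^{y_2}f.\tag{7}
$$

Thus $\min_{[1,2]}\Phi\le C$, and the third inequality in (5) gives

$$
m(y)\le C\sqrt y\tag{8}
$$

with an absolute constant.

**Step 2: the limit.** Consider a convergent sequence of fixed points with $\delta\to0$. Superscripts $\delta$ denote quantities along this sequence. Let $[\ell,L]$ be the convex hull of the support of the limit measure. By (8) there is no atom at $0$, so $L>0$.

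*First, $W\ge0$ a.e. on $(0,L)$.* Since $W^\delta\ge-\delta$ on $(0,\delta)$, the mass condition gives $E^\delta(0)\le\delta^{-C}$ for small $\delta$. If $W<0$ on a subset of $(0,y)$ of positive measure, then $E^\delta(y)\le\delta^{-C}e^{-c/\delta}\to0$, which forces $L\le y$.

It follows that $sL^2/2\le\int_0^LU\le CL$, so $L<R$.

*Second, $\int_0^yW_+>0$ for every $y>0$.* If $\ell>0$, this follows from the strict convexity of $W$ on $(0,\ell)$. If $\ell=0$, the second inequality in (5) bounds $\Phi^\delta$ from below on compact subintervals of $(0,L)$, and (7) gives the claim.

Since $E^\delta$ is decreasing, $E^\delta(y)\le(\int_0^y\psi_\delta(W^\delta))^{-1}\le C_y$. Hence $f^\delta$ is bounded in $L^2(y,R)$, and $W^\delta$ in $H^1(y,R)$, for each $y>0$. Thus $W^\delta\to W$ locally uniformly on $(0,R]$. By Helly's theorem we may also assume that $E^\delta\to E$ pointwise. The limit has density

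$$
f=W_+^{1/a}E,\qquad E\text{ nonincreasing},\qquad aWE'=-(1-s)E\ \text{ where }W>0.\tag{9}
$$

Inequalities (5), (7) and (8) persist, with $W_+$ in place of $W_\delta$.

By the definition of $L$, we have $E,n>0$ on $(0,L)$. Then $m>0$ there, and (5) gives $W>0$ on $(0,L)$. Finally $W(L)=0$, since otherwise (9) would make $f$ positive just beyond $L$.

**Step 3: the origin.** Suppose $q(0+)<4\beta/(1+a)$. Then $\Phi\ge c$ near $0$ by (5), and (7) gives $m(y)\ge cy$. This contradicts $m(y)/y\le\int_0^yf/z\to0$. Hence $q(0+)\ge4\beta/(1+a)>2$.

Choose $y_0$ and $q_0$ with $q(y_0)>q_0>2$. By (2), $W\ge(q_0-s)y\ge y$ on $(0,y_0]$. The mass condition gives $E(y_0)^a\le C(y_0)$. Since $(1-s)/W\le1/(q_0y)$, we obtain

$$
E(y)^a\le C(y_0)\,y^{-1/q_0}\qquad(0<y\le y_0).\tag{10}
$$

By (2) and (8), $\|U\|_{L^p(0,y)}\le Cp\,y^{1/p+1/2}$. Taking $p=2/a$,

$$
\int_{y/2}^y\frac fz\le\Big(\frac1y\int_{y/2}^yf^2\Big)^{1/2}\le\Big(\frac{C(y_0)}a\,y^{1/2-1/q_0}\Big)^{1/a}\qquad(0<y\le y_0).\tag{11}
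$$

Summing dyadically shows that $q(0+)<\infty$ and $U\le Cy$. Hence $f\le Cy^\alpha$ near $0$, with $\alpha=(1-1/q_0)/a>\frac12$.

Thus $f$ is bounded and vanishes at $0$ and $L$, and $Q\in L^p$ for $1<p<\infty$. Also $f/W\in L^p(0,L)$ for some $p>2$; near $L$ this uses $a\le1$. Now (9) gives $f'=(Q-1)f/(aW)\in L^2$. So $F$ is a profile, with $Q_0=q(0+)$.

The condition $q(y_0)>q_0$ is open on our family. Thus (11) is locally uniform, and $Q_0$ is continuous. ∎

### 2.3. Weak compression at the edge

**Lemma 5.** *There are absolute constants $s_0\in(0,\frac12)$ and $c,C>0$ such that, for $s\le s_0$, the profiles of Proposition 4 are admissible and satisfy*

$$
\theta\le Cs,\qquad \int yf\ge c,\qquad W\ge cy\ \text{ on }[0,2],\qquad E^a\le Ce^{-cy}\ \text{ on }[2,L).\tag{12}
$$

*Proof.* On $[1,L)$ we have $q\le2/\pi$. So (5) gives $\Phi\ge n/2$, that is, $-n'/n\ge1/(2aW)$. Cauchy–Schwarz gives $\int_{y/2}^ydz/W\ge cy$ for $y\le L$. Therefore

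$$
n(y)\le e^{-cy/a}\qquad(y\ge2).
$$

With (8), this places half of the mass in a fixed compact subset of $(0,\infty)$, and gives $c\le\int yf\le C$. By (2), $U\ge c\nu$. For small $s$ it follows that $W\ge cy$ on $[0,2]$ and $L\ge cs^{-1/2}\ge16$. The mass condition gives $E(2)^a\le C$, and (9) then gives the bound on $E^a$.

It remains to estimate $\theta$. On $(L/4,L)$, the potential of $f1_{(0,2)}$ is bounded. By (2), the potential of $f1_{(2,L)}$ has $L^{2/a}(0,L)$ norm at most $Ca^{-1}n(2)L^{a/2}\le CL^{1/2}$. Hence, for small $s$,

$$
\|f\|_{L^2(L/4,L)}^a\le CL^{1/2}e^{-cL}\le1 .
$$

Since $H$ is bounded on $L^2$ and $sL\le C$, we get $\|W'\|_{L^2(L/2,L)}\le C$. On $(L/2,L)$ this gives $f^a\le Ce^{-cL}(L-y)^{1/2}\le1$, and so $f\le f^a$ there. By (4),

$$
\theta\le CL^{-2}\int yf+CL^{1/2}e^{-cL}\le CL^{-2}\le Cs .
$$

Admissibility follows from (6) and $\mu\le2\theta$. ∎

### 2.4. Profiles with odd integer $k$

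**Lemma 6.** *For all sufficiently small $a>0$ there is an admissible profile whose $k$ is an odd integer.*

*Proof.* Apply Proposition 4 with $\Gamma=\{a\}\times[s_0/2,s_0]$. We claim that $Q_0\to4$ uniformly as $a\to0$. Given this, $ak-\frac3{4-s}\to0$ uniformly. The values of $k$ then fill an interval whose length tends to infinity, and Lemma 5 finishes the proof.

To prove the claim, take a weakly convergent sequence of these profiles with $a\to0$. Their supports lie in a fixed interval $[0,R]$. By (5), $(\log(m/n^4))'\ge3/(aW)$ on $(0,L)$. Therefore

$$
m(y_1)\,n(y_2)^4\le\exp\Big(-\frac{c(y_2-y_1)^2}{ay_2}\Big)\qquad(0<y_1<y_2).
$$

So the limit is a point mass at some $y_*$, and $y_*>0$ by (8). For $y_0=y_*/2$ we also get $m(y_0)\le Ce^{-c/a}$.

By (7), $\int_0^R\sqrt\Phi\to0$. On the other hand, (5) gives $\liminf\Phi(y)\ge1-\frac1{2\pi y_*}$ for $y<y_*$, and $\liminf\Phi(y)\ge\frac1{2\pi y}-1$ for $y>y_*$. Fatou's lemma forces $2\pi y_*=1$. Thus $q(y_0)\to4$.

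Finally, (11) with $q_0=3$ gives

$$
\int_0^{y_0}\frac fz\le\sum_{i\ge0}\big(Ca^{1/6}2^{-i/6}\big)^{1/a}+a^{-7}m(y_0)\longrightarrow0,
$$

where we split the integral at $a^7$. Hence $Q_0\to4$. ∎

**Lemma 7.** *For $\bar a<a\le\frac45$ there is an admissible profile with $k=1$.*

*Proof.* By [HQWW, Theorem 2.1] and a dilation, the equation in (3) has an odd solution $F\in H^1$, for some $s$ with $0<as<1$, with these properties: $F$ is supported on $[-1,1]$ and smooth inside, $f>0$ on $(0,1)$, $f'(0)>0$, and $f/y$ is decreasing and convex in $\xi=y^2$.

Thus $f$ is a positive superposition of the functions $f_b=y(b^2-y^2)_+$, $0<b\le1$. For $\xi\le1$,

$$
\frac{Gf_1(y)}y=\frac4\pi\sum_{i\ge0}\frac{\xi^i}{(2i+1)(2i-1)(2i-3)} .
$$

For $\xi\ge1$ this quotient is a power series in $1/\xi$ with positive coefficients, and it is $C^1$ at $\xi=1$. It is therefore convex and strictly decreasing. The same holds for $w(\xi):=W/y$, as was observed in [HQWW].

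Uniqueness for the ODE in (3) forces $W(1)=0$. Hence $W>0$ on $(0,1)$. The equation at $0$ gives $aW'(0)=Q_0-1$, so $k=1$ and $Q_0=(1-as)/(1-a)>1$.

*Bound on $s$.* Direct integration gives

$$
\mathcal I(f_b)=2\kappa\int f_b\int\frac{f_b}y,\qquad \kappa=\frac{18-16\log2}{35}=0.19741\ldots
$$

The quadratic form $\mathcal I$ is positive. By the Minkowski and Cauchy–Schwarz inequalities, $\mathcal I(f)\le\pi\kappa Q_0\int f$. Integrating the flux equation gives $\beta\int f=\frac{1+a}\pi\mathcal I(f)$. Hence

$$
\frac{1+as}{1-as}\le\kappa\,\frac{1+a}{1-a}\le9\kappa<\frac{16}9,\qquad\text{so}\quad as<\frac7{25}.
$$

*Bound on $\theta$.* Let $p=\frac{3-a}{2a}$. The profile equation, the convexity of $w$ and $w(1)=0$ give

$$
-\frac d{d\xi}\log\frac fy=\frac1{aw}\Big(-w'+\frac{1-a}2\,\frac{w(0)-w}\xi\Big)\ge\frac p{1-\xi}.
$$

So $f/(y(1-y^2)^p)$ is nonincreasing. The ratio of $y/(1-y^2)$ to $\operatorname{artanh}y$ is increasing. By (4) and Chebyshev's integral inequality,

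$$
\frac\theta s\le\frac{\int_0^1y^2(1-y^2)^{p-1}dy}{\int_0^1y(1-y^2)^p\operatorname{artanh}y\,dy}=1+\frac1p=\frac{3+a}{3-a}.
$$

Thus $\theta+\frac\mu2\le as\,(\frac1a+\frac5{3-a})$. The last factor is convex in $a$, and is less than $\frac{25}7$ at $a=0.734$ and at $a=0.8$. Hence $\theta+\frac\mu2<1$. ∎

## 3. Solutions converging to an admissible profile

We first record the standard local theory.

**Lemma 8.** *Odd compactly supported $H^1$ data generate a unique solution of (1) in $C([0,T);H^1)$ whose support is bounded on compact time intervals. It continues while its $H^1$ norm is bounded, and it is smooth if the data are. Solutions with bounded $H^1$ norms and supports depend continuously on their data in $L^2$.*

*If $k>\frac12$ and $(\omega,J)/(\operatorname{sgn}(x)|x|^k)$ is initially in $H^1$, then this quotient lies in $C([0,T);H^1)$.*

*Proof.* The variables $\Omega^\pm=\omega\pm J$ satisfy

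$$
\partial_t\Omega^\pm+a(P\Omega^\mp)\,\partial_x\Omega^\pm=(H\Omega^\pm)\,\Omega^\mp .
$$

Freeze the coefficients in parentheses and solve along characteristics. The velocities vanish at $0$, and their derivatives are bounded in $H^1\subset L^\infty$. So the iterates have bounded $H^1$ norms and supports for a short time. They contract in $L^2$, because $|Ph(x)|\le|x|^{1/2}\|h\|_2$. The same estimate gives uniqueness and continuous dependence.

The usual product estimates give $\frac d{dt}\|\Omega\|_{H^n}\le C_n\|\Omega\|_{H^1}\|\Omega\|_{H^n}$, so smoothness persists.

The quotients solve the same linear system, with additional zero-order coefficients $ak(P\Omega^\mp)/x$. These are in $H^1$ by Hardy's inequality. Solve this linear system in $H^1$, multiply by $\operatorname{sgn}(x)|x|^k\in H^1_{\rm loc}$, and use linear uniqueness. ∎

Fix an admissible profile. From now on, constants may depend on it. Put $R=2L$ and $V=aW$. Introduce similarity variables

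$$
\tau=-\log(1-t),\quad y=xe^{-as\tau},\quad (\omega,J)_{\rm phys}=e^\tau(\omega,J),\quad (u,B)_{\rm phys}=e^{(1+as)\tau}(u,B).
$$

With $\mathcal V=a(u-sy)$, system (1) becomes

$$
\begin{aligned}
\omega_\tau+\mathcal V\omega'+(1-u')\omega&=aBJ'-JB',\\
J_\tau+\mathcal VJ'+(1+u')J&=\omega B'+aB\omega'.
\end{aligned}\tag{13}
$$

By admissibility we can choose $\gamma$ and $\gamma_0$ with

$$
\tfrac12\big(1-\theta+\tfrac32\mu\big)<\gamma<\gamma_0<1-\theta+\tfrac12\mu\le1.\tag{14}
$$

### 3.1. The weight

Let $\lambda$ be smooth, even, and equal to $k$ near $0$. Set

$$
\rho(y)=\operatorname{sgn}(y)|y|^k\exp\int_0^y\frac{\lambda(z)-k}z\,dz,\qquad b_\pm=-1\pm Q-\lambda V/y .
$$

We can choose $\lambda$ and $\eta_0>0$ so that

$$
b_\pm-\tfrac12V'\le-\eta_0,\qquad b_-+\tfrac12V'\le-\gamma_0\qquad\text{on }[-R,R].\tag{15}
$$

Indeed, at $0$ we have $b_+=0$, $b_-=-2Q_0$ and $0<V'<Q_0$. At $L$ we have $b_\pm=-1\mp\theta$ and $V'=-\mu$. So, for small $\eta_0$ and $\lambda=k$, (15) holds near these two points. Elsewhere on $[0,R]$ we have $V\ne0$. There we add to $\lambda$ a large multiple of a cutoff function with the sign of $V$.

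Let $X^0$ be the even $L^2$ functions supported in $[-R,R]$, and let $X^1=X^0\cap H^1(\mathbb R)$. Use the norms $|h|_0=\|h\|_2$ and $|h|_1=\|h'\|_2$.

We claim that $\phi=F/\rho$ and $\phi_1=yF'/\rho$ belong to $X^1$. By Hardy's inequality, $yF'/F=(Q-1)y/V$ is $H^1$ near $0$, where its value is $k$. A second application gives $(\log|\phi|)'\in L^2$ near $0$. This proves the claim near $0$.

The same argument at $L$ shows that $F/(L-y)^p$ and $F'/(L-y)^{p-1}$ are $H^1$ up to $L$, where $p=(1+\theta)/\mu$. Since $\frac32\mu<2\theta+(1-\theta)$, we have $p>\frac32$, and the claim follows.

Define $T_iv(y)=\int_0^1r^iv(ry)\,dr$, which is bounded on $L^2$ for $i=0,1$. The operators

$$
\mathsf Hh=H(\rho h),\qquad \mathsf Ph=P(\rho h)/y=T_0\mathsf Hh
$$

are bounded from $X^i$ to $H^i(-R,R)$, because $\rho\in H^1_{\rm loc}$. Write $\omega=F+\rho g$ and $J=\rho j$. Then (13) reads

$$
g_\tau=\mathcal L_+g+N(g,g)-N(j,j),\qquad j_\tau=\mathcal L_-j+N(j,g)-N(g,j),
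$$

where

$$
\mathcal L_\pm h=-Vh'+b_\pm h+\phi\,\mathsf Hh\mp a\phi_1\mathsf Ph,\qquad N(g,h)=h\,\mathsf Hg-a(\mathsf Ph)(yg'+\lambda g).
$$

### 3.2. Linear theory

**Lemma 9.** *For $i=0,1$, the operators $\mathcal L_\pm$ generate strongly continuous semigroups $S_\pm$ on $X^i$. On their domains,*

$$
\langle\mathcal L_\pm h,h\rangle_i=\int\big(b_\pm+(\tfrac12-i)V'\big)|h^{(i)}|^2+\langle K^i_\pm h,h\rangle_i ,
$$

*with $K^i_\pm$ compact on $X^i$.*

*Proof.* The field $V$ is $C^1$ and points inward at $\pm R$, so transport by $V$ is a strongly continuous semigroup on both spaces. The other terms are bounded. Integration by parts gives the displayed integral. It remains to show that the other contributions are compact forms.

On $L^2(-R,R)$, the commutator of $H$ with a continuous function is compact, by uniform approximation with smooth functions. This has two consequences.

- The symmetric part of $\phi H\rho$ is $\frac12(\phi[H,\rho]-\rho[H,\phi])$, which is compact.
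- The operator $T_iH\rho=T_i\rho H+T_i[H,\rho]$ is compact, because $|\rho|\le C|y|^k$ makes $T_i\rho$ Hilbert–Schmidt.

This proves the case $i=0$. For $i=1$, the same two facts handle the terms $\phi H(\rho h')$ and $\phi_1T_1H(\rho h')$. Every other term contains one of $b_\pm'h$, $\rho'h$, $\phi'\mathsf Hh$ or $\phi_1'\mathsf Ph$. These define compact maps $X^1\to L^2$, since $H^1(-R,R)$ embeds compactly in $C[-R,R]$. ∎

Compact perturbations of a generator preserve the essential growth bound. Beyond any larger bound, the spectrum consists of finitely many eigenvalues of finite multiplicity [EN, IV.2.12 and V.3.1]. By (15), the essential growth bound is at most $-\eta_0$ for $S_+$ on $X^1$, and at most $-\gamma_0$ for $S_-$ on $X^0$.

Choose $\gamma$ as in (14), and $0<\eta<\min(\eta_0,\gamma)$, so that neither $-\gamma$ nor $-\eta$ is the real part of an eigenvalue of the corresponding operator. In each of the two cases

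$$
(X,\mathcal L,S,\Pi,r)=(X^1,\mathcal L_+,S_+,\Pi_+,\eta)\quad\text{or}\quad(X^0,\mathcal L_-,S_-,\Pi_-,\gamma),
$$

we obtain a real finite-rank spectral projection $\Pi$ with

$$
\|S(\tau)(1-\Pi)\|\le Ce^{-(r+c)\tau},\qquad \|S(-\tau)\Pi\|\le Ce^{(r-c)\tau}\qquad(\tau\ge0).\tag{16}
$$

The next lemma handles the loss of a derivative in $N$.

**Lemma 10.** *In either case, let $K$ be a compact operator from $X$ to a Hilbert space, and let $\delta>0$. There is $\delta'>0$ with the following property, for all $\tau_1\ge0$ and $M>0$. If $h\in C([0,\tau_1];X)$ satisfies*

$$
\Pi h(\tau_1)=0,\qquad \|h\|_X\le Me^{-r\tau},\qquad \|h_\tau-\mathcal Lh\|_{H^{-1}}\le\delta'Me^{-r\tau},
$$

*then $\|K(h(\tau)-S(\tau)(1-\Pi)h(0))\|\le\delta Me^{-r\tau}$ on $[0,\tau_1]$.*

*Proof.* Otherwise there are $h_n$ on $[0,\tau_n]$, with $M=1$ and $\delta'_n\to0$, violating the conclusion at times $\sigma_n$. Let $d_n=h_n-S(\cdot)(1-\Pi)h_n(0)$.

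We have $d_n(0)\in\operatorname{Ran}\Pi$ and $d_n(\tau_n)\in\ker\Pi$. So we can extend $d_n$ to all of $\mathbb R$ by the linear flow, and (16) gives $\|d_n\|_X\le Ce^{-r\tau}$.

The functions $v_n(\tau)=e^{r\sigma_n}d_n(\sigma_n+\tau)$ obey the same bound and are locally equi-Lipschitz in $H^{-1}$. A subsequence converges weakly in $X$, at every time, to a distributional solution of $v_\tau=\mathcal Lv$ on $\mathbb R$.

Uniqueness for transport equations with Lipschitz velocity gives $v(\tau+\sigma)=S(\sigma)v(\tau)$ for $\sigma\ge0$. By (16), as $\sigma\to\infty$,

$$
(1-\Pi)v(0)=S(\sigma)(1-\Pi)v(-\sigma)\to0,\qquad \Pi v(0)=S(-\sigma)\Pi v(\sigma)\to0 .
$$

So $v(0)=0$. Hence $Kv_n(0)\to0$, a contradiction. ∎

### 3.3. Nonlinear solutions

Suppose $|(g,j)|_1$ is small. The functions $g\pm j$ solve scalar transport equations with velocities $V+aP(\rho g\mp\rho j)$ and sources in $H^1$. These velocities are Lipschitz and point inward at $\pm R$. So the supports stay in $[-R,R]$, and the usual $L^2$ and $H^1$ energy identities hold.

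The nonlinear contribution to the $H^1$ identity is $O(|(g,j)|_1^3)$. The nonlinear contribution to the $L^2$ identity for $j$ is $O(|g|_1|j|_0^2)$; here we use $\|P(\rho j)\|_\infty\le C|j|_0$. Also, a compact form on $X^1$ is bounded by $\delta|h|_1^2+C_\delta|h|_0^2$ for any $\delta>0$. Lemma 9 and (15) therefore give $\eta_1>\eta$ and $\gamma_1>\gamma$ such that

$$
\tfrac12\partial_\tau|(g,j)|_1^2\le-\eta_1|(g,j)|_1^2+C|(g,j)|_0^2,\tag{17}
$$

$$
\tfrac12\partial_\tau|j|_0^2\le-\gamma_1|j|_0^2+C|K^0_-j|_0^2.\tag{18}
$$

Directly from the formula for $N$,

$$
\|g_\tau-\mathcal L_+g\|_2\le C|(g,j)|_1^2,\qquad \|j_\tau-\mathcal L_-j\|_{H^{-1}}\le C|g|_1|j|_0.\tag{19}
$$

Let $\mathcal D_+$ be the even functions in $C_c^\infty(-R,R)$, and let $\mathcal D_-$ be those that also vanish near $0$. These spaces are dense in $X^1$ and $X^0$, respectively. Choose subspaces $Z_\pm\subset\mathcal D_\pm$ that $\Pi_\pm$ maps bijectively onto $\operatorname{Ran}\Pi_\pm$.

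**Proposition 11.** *Let $j_*\in\mathcal D_-\cap\ker\Pi_-$. For small $\varepsilon>0$ there is a global solution of (13) with*

$$
\omega(0)\in\rho\,\mathcal D_+,\qquad j(0)=\varepsilon j_*+z_-,\qquad z_-\in Z_-,\quad z_-=o(\varepsilon),
$$

*such that*

$$
|(g,j)|_1\le C\varepsilon e^{-\eta\tau},\qquad |j|_0\le C\varepsilon e^{-\gamma\tau}.\tag{20}
$$

*Proof.* Choose $\phi_\varepsilon\in\mathcal D_+$ with $|\phi_\varepsilon-\phi|_1\le\varepsilon^2$. For $z=(z_+,z_-)\in Z_+\times Z_-$, take the data

$$
g(0)=\phi_\varepsilon-\phi+z_+,\qquad j(0)=\varepsilon j_*+z_- .
$$

Let $\mathcal O$ be the set of $(\tau_1,z)$ such that $\tau_1\ge0$, $|z|<\varepsilon$, and the solution exists on $[0,\tau_1]$ with $|(g,j)|_0<\sqrt\varepsilon$. By (17) and a continuity argument, these solutions satisfy $|(g,j)|_1\le C\sqrt\varepsilon$.

By Lemma 8, such solutions depend continuously on $z$, weakly in $X^1$ and hence strongly in $X^0$. So $\mathcal O$ is relatively open, and

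$$
\Theta(\tau_1,z)=(\Pi_+g(\tau_1),\Pi_-j(\tau_1))
$$

is defined and continuous on $\overline{\mathcal O}$.

Consider a zero of $\Theta$ in $\overline{\mathcal O}$. Put $M_0=\sup e^{\gamma\tau}|j|_0$ and $M_1=\sup e^{\eta\tau}|(g,j)|_1$, with suprema over $[0,\tau_1]$. By (19), Lemma 10 applies to both $j$ and $g$, with $\delta'=C\sqrt\varepsilon$. It gives, uniformly in $\tau_1$ as $\varepsilon\to0$,

$$
|K^0_-j|_0\le(C\varepsilon+o(1)M_0)e^{-\gamma\tau},\qquad |g|_0\le(C\varepsilon+o(1)M_1)e^{-\eta\tau}.
$$

Now (18) gives $M_0\le C\varepsilon$, and then (17) gives $M_1\le C\varepsilon$. Lemma 10 with $K=\Pi$ and $\tau=0$ gives $z=o(\varepsilon)$. So $\Theta$ has no zero on the relative boundary of $\mathcal O$.

The map $\Theta(0,\cdot)$ is an affine bijection whose zero has size $O(\varepsilon^2)$. By homotopy invariance of the Brouwer degree, $\Theta(\tau_1,\cdot)$ has a zero for every $\tau_1$. Let $\tau_1\to\infty$ and take a limit point of these zeros. ∎

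## 4. Growth of the magnetic field

By (2), $\|P(\rho g)\|_\infty\le C|g|_0$. So the solutions of Proposition 11 satisfy

$$
(1-t)^{1+as}\|u_{\rm phys}(t)\|_\infty\to\|U\|_\infty>0.\tag{21}
$$

For $t<1$, both $u$ and $B$ are continuous and $O(1/|x|)$, so they lie in $L^2\cap L^\infty$.

### 4.1. The case $a<1$

Fix a closed interval $I\subset(L,R)$ of positive length. Since $\Pi_-$ has finite rank, there is a nonzero $j_*\in\mathcal D_-\cap\ker\Pi_-$ supported in $I\cup(-I)$. Take the corresponding solution from Proposition 11.

**The flow.** Let $Y(\alpha,\tau)$, $\alpha\in I$, be the flow of $\mathcal V$, and let $I_\tau=Y(I,\tau)$. We have $V(y)/(y-L)\le-c$ on $[L/2,R]$, and $|\mathcal V-V|\le C\varepsilon e^{-\eta\tau}$. Hence $|Y-L|\le Ce^{-c\tau}$.

Since $Q\in H^1\subset C^{1/2}$, it follows that $u'(Y,\tau)=-\theta+O(e^{-c\tau})$. Put $\Sigma(\alpha,\tau)=\int_0^\tau u'(Y(\alpha,\sigma),\sigma)\,d\sigma$. Then

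$$
\Sigma=-\theta\tau+O(1),\qquad Y_\alpha=e^{a\Sigma-as\tau}\asymp e^{-\mu\tau},\qquad
\|\Sigma_\alpha\|_{L^2(I)}\le\int_0^\tau\|u''\|_2\|Y_\alpha\|_\infty^{1/2}d\sigma\le C.\tag{22}
$$

**The vorticity on $I_\tau$.** Since $F=0$ on $I$, we have $\|\omega(0)\|_{L^2(I)}\le C\varepsilon$. By (20), the right side of the first equation in (13) has $L^2$ norm at most $C|j|_0|j|_1\le C\varepsilon^2e^{-\gamma\tau}$.

The coefficient in the $L^2(I_\tau)$ energy identity is

$$
u'-1+\tfrac12\mathcal V'=-1-\theta-\tfrac\mu2+O(e^{-c\tau}).
$$

Since $\gamma<1$, we conclude that

$$
\|\omega\|_{L^2(I_\tau)}\le C\varepsilon e^{-\gamma\tau}.\tag{23}
$$

**An almost conserved quantity.** Define $\zeta$, supported in $I_\tau$, by

$$
\zeta(Y(\alpha,\tau),\tau)=j_*(\alpha)\,e^{\tau+\Sigma}/Y_\alpha=j_*(\alpha)\,e^{(1+as)\tau+(1-a)\Sigma}.
$$

By (22), $\|\zeta\|_{H^1}\le Ce^{(1-\theta+3\mu/2)\tau}$. The second equation in (13) gives

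$$
\frac d{d\tau}\int J\zeta=\int(\omega B'+aB\omega')\zeta=\int\omega\big((1-a)B'\zeta-aB\zeta'\big).
$$

By (20) and (23), the right side is $O(\varepsilon^2e^{(1-\theta+3\mu/2-2\gamma)\tau})$. This is integrable by (14). Initially, $\int J\zeta=\varepsilon\int_I\rho j_*^2+o(\varepsilon)$. Therefore $\int J\zeta\ge c\varepsilon$ for all $\tau$.

The function $\zeta'$ has mean zero and is supported in $I_\tau$. Use the $L^2$ bound for $H$ on the doubled interval, and the mean-zero cancellation outside it. This gives

$$
\|H\zeta'\|_{L^1}\le C|I_\tau|^{1/2}\|\zeta'\|_2\le Ce^{(1-\theta+\mu)\tau}.
$$

Since $\int J\zeta=-\int B\,H\zeta'$, we obtain

$$
\|B_{\rm phys}(t)\|_\infty\ge c\,\varepsilon\,e^{(as+\theta-\mu)\tau}=c\,\varepsilon\,(1-t)^{-(1-a)\theta}.\tag{24}
$$

### 4.2. The case $a=1$

Here the exponent in (24) vanishes, and we use conservation of the total current instead. Take a profile from Lemma 5. By (9) and (10), $E=f/W\in L^2(0,L)$. Extend $E$ by zero beyond $L$.

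**Lemma 12.** *If $s$ is small enough, $v=G(Ev)$, and $|v|\le C_vy$, then $v=0$.*

*Proof.* Constants in this proof are absolute. By the symmetry of $G$,

$$
\int fv=\int UEv=\int fv+s\int yEv .
$$

Hence $\int yEv=0$.

Let $U_1=W+sy1_{\{y>2\}}$. The ratio $U_1/y$ is bounded above and away from zero on $(0,L)$. If $v\ne0$, normalize it so that $\sup v/U_1=\sup|v|/U_1=1$ on $(0,L)$.

Then $D=U_1-v$ satisfies $0\le D\le2U$ and $\int yED\ge\int yf\ge c$. The exponential bound in (12) controls the tail of $\int yED$, so $\int\nu ED\ge c$. It also gives $G(yE1_{\{y>2\}})\le C\nu$. By (2),

$$
D=G(ED)-s\,G(yE1_{\{y>2\}})-sy1_{\{y\le2\}}\ge(c-Cs)\,\nu .
$$

For small $s$, this contradicts $\inf D/U_1=0$. ∎

Fix such an $s$, and let $\mathfrak m(h)=\int_0^R\rho h$. For $a=1$,

$$
\rho\mathcal L_-h=\big(FP(\rho h)-W\rho h\big)'-(1+s)\rho h .
$$

Thus $\mathfrak m\circ S_-(\tau)=e^{-(1+s)\tau}\mathfrak m$. By (16), $\mathfrak m$ vanishes on $\operatorname{Ran}\Pi_-$, so it does not vanish on $\ker\Pi_-$. That kernel has finite codimension, so $\mathcal D_-\cap\ker\Pi_-$ is dense in it. We can therefore apply Proposition 11 with $\mathfrak m(j_*)\ne0$.

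Put $A=e^{(1+s)\tau}\int_{-\infty}^yJ$. This function is even and supported in $[-R,R]$. For small $\varepsilon$,

$$
A(0,0)\ne0,\qquad HA=B_{\rm phys},\qquad A_\tau+\mathcal VA'=\omega\,HA .
$$

Suppose that $B_{\rm phys}$ is bounded. Then $A$ is bounded in BMO, and hence in $L^2$ because its support is fixed.

For small $y>0$ we have $\mathcal V\ge cy$ and $|\omega|\le Cy^k$, and $A(\cdot,0)$ is constant near $0$. Following characteristics backward gives $|A(y,\tau)-A(0,0)|\le Cy^k$, uniformly in $\tau$.

Let $\bar A$ be a weak $L^2$ limit point of $\frac1{\tau_1}\int_0^{\tau_1}A\,d\tau$ as $\tau_1\to\infty$. The last estimate shows that $\bar A\ne0$. The function $v=H\bar A$ is bounded. Averaging the equation and using (20) gives $W\bar A'=Fv$ in distributions.

Thus $\bar A=0$ for $|y|>L$, and $\bar A'=-Ev\in L^2$ on $(0,L)$. A jump of $\bar A$ at $L$ would make $H\bar A$ unbounded. So $\bar A$ and $v$ belong to $H^1(\mathbb R)$, and $v=P\bar A'=G(Ev)$.

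Since $v$ is odd, $|v|\le Cy^{1/2}$. By (10), $|Ev|\le Cy^{1/2-1/q_0}$, and hence $|v|\le Cy$. Lemma 12 gives $v=0$, contradicting $\bar A\ne0$. So $B_{\rm phys}$ is unbounded as $t\to1$.

### 4.3. Proof of the theorems

Proposition 4 and Lemma 5 give an admissible profile satisfying (6) for every $a\in(0,1]$. Theorem 1 follows from Proposition 11, (21), (24) and §4.2.

If $k$ is an odd integer, then $\rho$ is smooth, so the data in Proposition 11 belong to $C_c^\infty(\mathbb R)$. The solution is smooth by Lemma 8. Cases 1 and 2 of Theorem 2 now follow from Lemmas 6 and 7.

For case 3, apply Proposition 4 to $\Gamma=[\frac3{4l+1},\frac1l]\times\{s_0\}$. By (6), $k>l$ at the left endpoint and $k<l$ at the right endpoint. By connectedness, $k=l$ for some profile in between, and it is admissible by Lemma 5. ∎
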